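\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\se}{\operatorname{se}}
\newcommand{\wheel}{\operatorname{wheel}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cycl}[1]{\langle #1\rangle}
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title{Forcing the wheel with one search tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodor and Trotter proved that $\dim(P)\le 2\wheel(P)+2$ for every poset $P$
with a planar cover graph and a unique minimal element. Their argument
continues the long proof, by Blake, Micek, and Trotter, that such posets
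satisfy $\dim(P)\le 2\se(P)+2$. We give a short, self-contained proof of both
inequalities from a single depth-first search of the cover graph. Along the
way we show that in these posets every standard example of order at least~$3$
extends to a wheel of the same order. Hence $\wheel(P)=\se(P)$, as Hodor and
Trotter conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All posets in this paper are finite. We take for granted the basic vocabulary
of posets, including cover graphs, linear extensions, and
dimension~\cite{DM41}, and the notions of planarity, minors, and treewidth.
A poset is \emph{cover-planar} if it has a planar cover graph.

Our aim is a short proof of the following theorem.

\begin{theorem}[Hodor and Trotter~\cite{HT}]\label{thm:wheel}
Every cover-planar poset $P$ with a unique minimal element satisfies
\[
  \dim(P)\le 2\wheel(P)+2.
\]
\end{theorem}

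The rest of this section defines the terms, reviews earlier work, and states
what we prove. Section~\ref{sec:background} sets up the search tree and
contains all the topology. Section~\ref{sec:proofs} proves the theorems, and
Section~\ref{sec:open} lists two questions.

We write $[k]:=\{1,\dots,k\}$, and we say that $P$ \emph{contains} $Q$ if $Q$
is isomorphic to a subposet of $P$. For $k\ge2$, the \emph{standard example}
$S_k$ consists of antichains $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$, with
$a_i<b_j$ exactly when $i\ne j$ and no other strict comparabilities. Its
dimension is $k$. Trotter~\cite{Tro78} placed $S_k$ inside a cover-planar
poset with a unique minimal element. For $k\ge3$, this poset is the
\emph{wheel} $H_k$ of order $k$: the nonempty cyclic intervals of $[k]$,
including $[k]$ itself, ordered by reverse inclusion. The singletons and their
complements form the copy of $S_k$. Kelly~\cite{Kel81} later placed $S_k$
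inside a poset with a planar order diagram.

Let $\se(P)$ be the largest $k$ such that $P$ contains $S_k$, or $1$ if there
is none. Following~\cite{HT}, let $\wheel(P)$ be the largest $k$ such that $P$
contains $H_k$, or $\se(P)$ if there is none. Thus
$\wheel(P)\le\se(P)\le\dim(P)$.

Dimension is now known to be $O(\se(P)^8)$ for all cover-planar
posets~\cite{PD1}, and at most $96\se(P)+672$ for posets with a planar
diagram~\cite{PD2}. Those results were preceded by the following sharper bound
in a special case.

\begin{theorem}[Blake, Micek, and Trotter~\cite{BMT}]\label{thm:se}
Every cover-planar poset $P$ with a unique minimal element satisfies
\[
  \dim(P)\le 2\se(P)+2.
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:wheel} that we know has two stages.
In~\cite{BMT}, a detailed study of leftmost and rightmost paths, and of the
regions they enclose, produces a standard example in a special position.
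In~\cite{HT}, that position is used to grow a wheel. We replace both stages.
We give a new proof of Theorem~\ref{thm:se}, and we show that the position of
the standard example is irrelevant.

\begin{theorem}\label{thm:equal}
Let $P$ be a cover-planar poset with a unique minimal element. For $k\ge3$,
every copy of $S_k$ in $P$ lies in a copy of $H_k$. Consequently,
$\wheel(P)=\se(P)$.
\end{theorem}

The equality was conjectured in~\cite[Section~4]{HT}.
Theorem~\ref{thm:wheel} is immediate from Theorems~\ref{thm:se}
and~\ref{thm:equal}. We also recover the other two main theorems of~\cite{HT},
where they appear with $4n+3$ and $4\tw(G)+6$ in place of our $4n+1$ and
$4\tw(G)+4$. The second of them answered a conjecture of Joret and Micek.

\begin{theorem}\label{thm:grid}
Let $P$ be a poset with a unique minimal element and a planar cover graph $G$.
If $n\ge2$ and $\dim(P)\ge4n+1$, then the $n\times n$ grid is a minor of $G$.
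Hence $\dim(P)\le4\tw(G)+4$.
\end{theorem}

\begin{theorem}\label{thm:tw}
If a poset $P$ has $m$ minimal elements and a planar cover graph $G$, then
$\dim(P)\le m(4\tw(G)+4)$.
\end{theorem}

Theorem~\ref{thm:tw} follows from Theorem~\ref{thm:grid} by a device
from~\cite{TW16}, as in~\cite{HT}. For each minimal element $x$, the cover
graph of $U_x:=\{z:x\le z\}$ is a subgraph of $G$, so $U_x$ has a realizer of
size at most $4\tw(G)+4$. Extend each of its members to a linear extension of
$P$ with $P\setminus U_x$ at the bottom. If $a$ and $b$ are incomparable and
$x\le a$, then one of the extensions made for $x$ puts $b$ below $a$.

Several ideas in our proof are borrowed. Depth-first search in this subject
goes back to Trotter and Moore~\cite{TM77}, and our search tree is the tree of
leftmost paths used in~\cite{KMT,BMT}. The plan for Theorem~\ref{thm:se} is
that of~\cite{BMT}: discard two reversible sets, split the other pairs by the
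parity of a nesting depth, and color them using longest paths in an auxiliary
digraph. The idea of locating a wheel and a grid at the intersections of two
families of paths is from~\cite{HT}.

The savings come from three places. First, we use no rightmost paths, and
intervals of one linear extension take over the role of the shadows
of~\cite{BMT}. Second, the coloring step needs only one forbidden pattern on
four elements, so separating paths disappear. Third, a single induction
supplies all the intersections needed for the wheel. Apart from elementary
plane topology, the only outside results we use are
Lemma~\ref{lem:alternating} below and the fact that the $n\times n$ grid has
treewidth $n$.

\section{Background material}\label{sec:background}

A set of ordered incomparable pairs of a poset is \emph{reversible} if some
linear extension puts $b$ below $a$ for every pair $(a,b)$ in the set. If
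$t\ge1$ reversible sets cover all incomparable pairs, then the dimension is at
most $t$. A \emph{strict alternating cycle} is a sequence
$(a_1,b_1),\dots,(a_k,b_k)$ of $k\ge2$ incomparable pairs, indexed modulo $k$,
such that $a_i\le b_j$ if and only if $j\equiv i+1$. The definition forces the
$a_i$ to be distinct and to form an antichain, and likewise the $b_i$.

\begin{lemma}[Trotter and Moore~\cite{TM77}]\label{lem:alternating}
A set of incomparable pairs is reversible if and only if it contains no strict
alternating cycle.
\end{lemma}

From now on, $P$ is a poset with a unique minimal element $x_0$, and its cover
graph $G$ is drawn in the plane without crossings. The symbols $\le$ and $<$
between elements refer to $P$. We write an edge as $uv$ when $v$ covers $u$,
and say that it \emph{leaves} $u$ and \emph{enters} $v$. A \emph{witnessing
path} is a path of $G$ along which the elements increase.

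Run a depth-first search from $x_0$ that moves only upward along edges. At
each vertex, examine the edges in clockwise order, starting after the edge of
arrival (at $x_0$, start anywhere). The search produces a spanning tree $T$
rooted at $x_0$, and every descendant $z$ of a vertex $v$ satisfies $v\le z$.
Edges outside $T$ are called \emph{chords}.

The search walks once around $T$. Let $\Gamma$ be a simple closed curve that
follows this walk close to $T$. It avoids $T$ and crosses each chord twice,
once during a visit to each end. When the search examines a chord $uv$ at $u$,
the vertex $v$ has already been found. As $v$ is not an ancestor of $u$, the
search has left $v$ for good.

We now traverse $\Gamma$ \emph{in the direction opposite to the search}, and
all later mentions of visits refer to this traversal. By the preceding
paragraph,
\begin{equation}\label{eq:tour}
  \text{each chord $uv$ is crossed near $u$ before the first visit to $v$.}
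\end{equation}
Write $z\prec z'$ if $z$ is first visited before $z'$ is. We have $u\prec v$
for every edge $uv$ of $T$, and by~\eqref{eq:tour} also for every chord. So
$\prec$ is a linear extension of $P$. The words \emph{first}, \emph{last}, and
\emph{interval}, applied to elements, refer to $\prec$. As in any tour of a
tree, the vertices visited between the first and last visits to $v$ are
exactly the descendants of $v$.

For a chord $e=uv$, let $J(e)$ be the set of elements whose first visit falls
between the two crossings of $e$. By~\eqref{eq:tour}, this is an interval that
contains $v$ and begins after $u$.

\begin{lemma}\label{lem:chords}
The intervals $J(e)$ have the following properties.
\begin{enumerate}[label=\textup{(J\arabic*)}]
\item\label{J:sep}
If $e=uv$ is a chord, $z\le z'$, and exactly one of $z,z'$ is in $J(e)$, then
$z\le v$.
\item\label{J:nest}
If $e=uv$ is a chord, $z\in J(e)$, and $v\prec z$, then $v<z$, and
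$J(f)\subseteq J(e)$ for every chord $f$ entering $z$.
\item\label{J:jump}
If $p\prec z\prec q$, $p\le q$, and $p\not\le z$, then there is a chord $e=uv$
such that $z\in J(e)$, $z\prec v$, $v\le q$, and $J(e)$ begins after $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a chord $e=uv$, let $C$ be the cycle in $T+e$. All its vertices are
$\le v$. Let $\Gamma_e$ be the part of $\Gamma$ traversed between the two
crossings of $e$. These crossings are the only points of $\Gamma$ on $C$, so
$\Gamma_e$ lies on one side of $C$ and the rest of $\Gamma$ on the other.
Hence an element not on $C$ belongs to $J(e)$ if and only if it lies on the
same side as $\Gamma_e$.

In~\ref{J:sep}, a witnessing path from $z$ to $z'$ must therefore meet $C$,
and so $z\le v$.

In~\ref{J:nest}, the element $z$ is first visited between two visits to $v$,
the later of which contains the end of $\Gamma_e$. So $z$ is a proper
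descendant of $v$, and all visits to $z$ take place on $\Gamma_e$. In
particular, $f$ is crossed near $z$ by $\Gamma_e$. The interior of $f$ avoids
$C$, so its other crossing is also on $\Gamma_e$. Thus $J(f)\subseteq J(e)$.

In~\ref{J:jump}, a witnessing path from $p$ to $q$ avoids $z$, so it has an
edge $e=uv$ with $u\prec z\prec v$. Since $p\le u$, we have $u\not\le z$.
Hence the first visit to $z$ comes after the last visit to $u$ and before the
first visit to $v$. It follows that $e$ is a chord and $z\in J(e)$. Finally,
$J(e)$ begins after $u$, and so after $p$.
\end{proof}

The next lemma is used only to build the wheel.

\begin{lemma}\label{lem:cross}
Let $s_1\prec s_2\prec s_3\prec s_4$ form an antichain. Let $W$ be a walk in
$G$ between $s_1$ and $s_3$, and let $W'$ be a walk between $s_2$ and $s_4$.
If every vertex of these walks is $\ge s_i$ for some $i$, then $W$ and $W'$
share a vertex.
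\end{lemma}

\begin{proof}
Let $T'$ be the union of the paths of $T$ from $x_0$ to the $s_i$. The $s_i$
are leaves of $T'$. Every other vertex of $T'$ is strictly below some $s_i$,
so it lies on neither walk. Regard the drawing as lying on a sphere, and cut
the sphere along $T'$. The result is a disc that contains both walks and has
$s_1,s_2,s_3,s_4$ on its boundary in this cyclic order. Hence the walks meet.
\end{proof}

\section{The proofs of Theorems \ref{thm:se}, \ref{thm:equal},
and \ref{thm:grid}}\label{sec:proofs}

We begin with Theorem~\ref{thm:se}. We first show that $\se(P)$ reversible
sets suffice for the pairs that straddle any one point of $\prec$. This
depends only on the following property.\footnote{Across a cut of $\prec$, the
property says that the $0$--$1$ matrix of comparabilities has no $2\times2$
identity submatrix. Keszegh and P\'alv\"olgyi~\cite{KP} studied such matrices
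in connection with ABA-free hypergraphs. We do not use their results.}

\begin{claim}\label{cl:uncross}
If $a\prec a'\prec b\prec b'$, $a\le b$, and $a'\le b'$, then $a\le b'$ or
$a'\le b$.
\end{claim}

\begin{proof}
Suppose that $a'\not\le b$. By~\ref{J:jump}, there is a chord $e=uv$ with
$v\le b'$ such that $J(e)$ contains $b$ and begins after $a'$. Then
$a\notin J(e)$, and~\ref{J:sep} gives $a\le v\le b'$.
\end{proof}

For $y\in P$, let $I_y$ be the set of incomparable pairs $(a,b)$ with
$a\prec y\preceq b$.

\begin{claim}\label{cl:cut}
For every $y\in P$, there is a coloring $c_y\colon I_y\to[\se(P)]$ with no
monochromatic strict alternating cycle.
\end{claim}

\begin{proof}
For pairs in $I_y$, write
\[
  (a,b)\to(a',b')\quad\text{if}\quad a\le b',\ \ a'\le b,\ \text{ and }\
  b\prec b'.
\]
In this case also $a\prec a'$. Indeed, $a\ne a'$, and if $a'\prec a$, then
Claim~\ref{cl:uncross} makes one of the two pairs comparable.

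The relation $\to$ is transitive. To see this, let
$(a_1,b_1)\to(a_2,b_2)\to(a_3,b_3)$ and recall that $a_2\not\le b_2$. By
Claim~\ref{cl:uncross}, the relations $a_1\le b_2$ and $a_2\le b_3$ give
$a_1\le b_3$, while $a_2\le b_1$ and $a_3\le b_2$ give $a_3\le b_1$.

Thus a directed path $(a_1,b_1)\to\dots\to(a_t,b_t)$ has $a_i\le b_j$ exactly
when $i\ne j$. Since every $a_i$ precedes every $b_j$, for $t\ge2$ these
elements form a copy of $S_t$. Let $h(a,b)$ be the largest number of pairs on
a directed path ending at $(a,b)$. Then $h(a,b)\in[\se(P)]$. Define
\[
  c_y(a,b):=\max\{h(a,\hat b): (a,\hat b)\in I_y,\ \hat b\preceq b\}.
\]
For fixed $a$, this is nondecreasing in $b$ with respect to $\prec$. We show
that
\begin{equation}\label{eq:increase}
  (a,b)\to(a',b')\quad\text{implies}\quad c_y(a,b)<c_y(a',b').
\end{equation}
Choose $\hat b\preceq b$ with $c_y(a,b)=h(a,\hat b)$. It suffices to prove
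that $h(a,\hat b)<h(a',b')$. If $a'\le\hat b$, this holds because
$(a,\hat b)\to(a',b')$. So suppose that $a'\not\le\hat b$; in particular,
$\hat b\ne b$. Any pair with $(a^*,b^*)\to(a,\hat b)$ satisfies
$a^*\prec a'\prec\hat b\prec b$ and $a^*\le\hat b$. As $a'\le b$,
Claim~\ref{cl:uncross} gives $a^*\le b$, and so $(a^*,b^*)\to(a,b)$. Therefore
$h(a,\hat b)\le h(a,b)<h(a',b')$. This proves~\eqref{eq:increase}.

Now take a strict alternating cycle $(a_1,b_1),\dots,(a_k,b_k)$ in $I_y$,
numbered so that $b_1$ is the last of the $b_i$. Since
$b_2\prec b_1=b_{k+1}$, some $j\in\{2,\dots,k\}$ satisfies
$b_j\preceq b_2\prec b_{j+1}$. By strictness, $(a_j,b_2)$ and $(a_1,b_{j+1})$
belong to $I_y$, and $(a_j,b_2)\to(a_1,b_{j+1})$. Hence
\[
  c_y(a_j,b_j)\le c_y(a_j,b_2)<c_y(a_1,b_{j+1})\le c_y(a_1,b_1).\qedhere
\]
\end{proof}

Next we decide which point $y$ should be responsible for which pair. We define
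an interval $J_y$ around each element $y$, and write
\[
  A_y:=\{z\in J_y:z\prec y\},\qquad B_y:=\{z\in J_y:y\prec z\}.
\]
The definition is by recursion along $\prec$. \emph{Discard} a chord $e$
entering $y$ if $J(e)$ contains an element $x\prec y$ with $y\in B_x$. Let
$J_y$ be the union of $\{y\}$ and the intervals $J(e)$ of the chords entering
$y$ that are not discarded. The purpose of discarding is to make these sets
nest, as in~\ref{B:nest} below.

\begin{claim}\label{cl:intervals}
For all $x,y\in P$, the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B:sep}
If $z\le z'$ and exactly one of $z,z'$ is in $J_x$, then $z\le x$.
\item\label{B:up}
If $z\in B_x$ and $z\le z'$, then $x<z$ and $z'\in B_x$.
\item\label{B:nest}
If $y\in B_x$, then $J(e)\subseteq J_x$ for every chord $e$ entering $y$, and
$J_y\subseteq B_x$.
\item\label{B:cycle}
If a strict alternating cycle has $a_2,b_2\in B_x$, then $a_1\in J_x$.
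\end{enumerate}
\end{claim}

\begin{proof}
Item~\ref{B:sep} is clear if $x\in\{z,z'\}$, and otherwise it follows
from~\ref{J:sep}. In~\ref{B:up}, we get $x<z$ from~\ref{J:nest}. Then
$z'\in J_x$ by~\ref{B:sep}, and $x\prec z'$. The first part of~\ref{B:nest}
follows from~\ref{J:nest}. If $e$ is not discarded, then the interval
$J(e)\subseteq J_x$ contains $y$ but not $x$, so it lies in $B_x$. This gives
the second part. If~\ref{B:cycle} failed, then $a_1\le b_2$
and~\ref{B:sep} would give $a_1\le x<a_2$, whereas the $a_i$ form an
antichain.
\end{proof}

We say that $y$ \emph{guards} an incomparable pair $(a,b)$ if $a\in A_y$ and
$y\le b$. Such a pair belongs to $I_y$.

\begin{claim}\label{cl:unguarded}
The incomparable pairs $(a,b)$ that satisfy $a\prec b$ and have no guard form
a reversible set.
\end{claim}

\begin{proof}
Suppose that such pairs form a strict alternating cycle, numbered so that
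$a_1$ is the first of the $a_i$. We have $a_1\prec a_2\prec b_2$,
$a_1\le b_2$, and $a_1\not\le a_2$. By~\ref{J:jump}, there is a chord $e=uv$
such that $a_2\in J(e)$, $a_2\prec v$, $v\le b_2$, and $J(e)$ begins after
$a_1$. Since $v$ does not guard $(a_2,b_2)$, this chord was discarded. So
$v\in B_x$ for some $x\in J(e)$. Then $a_1\prec x$. Also $b_2\in B_x$
by~\ref{B:up}, and $a_2\in J_x$ by~\ref{B:nest}.

If $b_i\in B_x$, then $x<b_i$, so $a_i\ne x$; and $a_i\notin A_x$ because $x$
is not a guard. In other words,
\begin{equation}\label{eq:stay}
  b_i\in B_x\ \text{ and }\ a_i\in J_x\quad\text{imply}\quad a_i\in B_x.
\end{equation}
Hence $a_2\in B_x$, and $a_1\in J_x$ by~\ref{B:cycle}.

Now suppose that $a_i\in B_x$. Then $b_{i+1}\in B_x$ by~\ref{B:up}. Since
$a_1\preceq a_{i+1}\prec b_{i+1}$, the interval $J_x$ contains $a_{i+1}$, and
so $a_{i+1}\in B_x$ by~\eqref{eq:stay}. Going around the cycle from $a_2$, we
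reach $a_1\in B_x$, contrary to $a_1\prec x$.
\end{proof}

The \emph{depth} $d(y)$ of an element $y$ is the number of elements $x$ with
$y\in B_x$.

\begin{claim}\label{cl:parity}
Let $(a_1,b_1),\dots,(a_k,b_k)$ be a strict alternating cycle, and let $y_i$
guard $(a_i,b_i)$ for each $i$. If all the depths $d(y_i)$ have the same
parity, then $y_1=\dots=y_k$.
\end{claim}

\begin{proof}
Suppose not, and number the cycle so that $y_1$ is the first of the $y_i$ and
$y_2\ne y_1$. We have $a_1\in J_{y_1}$ and $a_1\le b_2$, while
$a_1\not\le y_1$ because $y_1\le b_1$. So $b_2\in J_{y_1}$ by~\ref{B:sep}. As
$y_1\prec y_2\preceq b_2$, it follows that $y_2\in B_{y_1}$.

We compare $d(y_1)$ with $d(y_2)$. For $x\prec y_1$, if $y_1\in B_x$, then
$y_2\in B_x$ by~\ref{B:nest}; the converse holds because $J_x$ is an interval.
The element $x=y_1$ contributes to $d(y_2)$ but not to $d(y_1)$. Since the
parities agree, there must be a further element $x$ with $y_2\in B_x$, and it
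satisfies $y_1\prec x\prec y_2$. In particular, $x\in B_{y_1}$.

Now $a_2\in J_{y_2}\subseteq B_x$ by~\ref{B:nest}, and $b_2\in B_x$
by~\ref{B:up}. So~\ref{B:cycle} and~\ref{B:nest} give
$a_1\in J_x\subseteq B_{y_1}$. This contradicts $a_1\in A_{y_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se}]
The incomparable pairs $(a,b)$ with $b\prec a$ are reversed by $\prec$.
Claim~\ref{cl:unguarded} provides a second reversible set. Every remaining
pair $(a,b)$ has a guard. Choose one, say $y$, and give the pair the color
\[
  \bigl(d(y)\bmod 2,\ c_y(a,b)\bigr).
\]
By Claim~\ref{cl:parity}, all pairs of a monochromatic strict alternating
cycle would have the same chosen guard, and this is excluded by
Claim~\ref{cl:cut}. So each of the at most $2\se(P)$ color classes is
reversible.
\end{proof}

We turn to the wheel. Let $a_1,\dots,a_k,b_1,\dots,b_k$ now be any copy of
$S_k$ in $P$ with $k\ge3$. Number it so that $a_1\prec\dots\prec a_k$, and
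read indices modulo $k$. For each $i$, choose witnessing paths
\[
  X_i\ \text{ from $a_{i-1}$ to $b_i$}\qquad\text{and}\qquad
  Y_i\ \text{ from $a_{i+1}$ to $b_i$}.
\]
Every nonempty cyclic interval other than $[k]$ can be written uniquely as
$\cycl{i,j}:=\{i,i+1,\dots,j\}$ with $j+1\not\equiv i$. We call these cyclic
intervals \emph{proper}. For each of them, let $R_{i,j}$ be the set of common
vertices of $X_i$ and $Y_j$. Note that $b_m\in R_{m,m}$ and
$a_m\in R_{m+1,m-1}$ for every $m$.

\begin{claim}\label{cl:meet}
For every proper $\cycl{i,j}$, the set $R_{i,j}$ is nonempty.
\end{claim}

\begin{proof}
Fix $i$ and let $j$ run from $i$ to $i+k-2$. We have just dealt with the two
extreme values. So it suffices to assume that $r\in R_{i,j}$, where
$i\le j\le i+k-4$, and to find an element of $R_{i,j+1}$.

The elements $a_{i-1},a_j,a_{j+1},a_{j+2}$ are distinct and occur in this
cyclic order in $\prec$. Let $W$ go up $X_i$ from $a_{i-1}$ to $r$, and then
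down $Y_j$ to $a_{j+1}$. Let $W'$ go up $X_{j+1}$ from $a_j$ to $b_{j+1}$, and
then down $Y_{j+1}$ to $a_{j+2}$. By Lemma~\ref{lem:cross}, these walks share
a vertex $z$.

Since $z\le r\le b_j$, the vertex $z$ is not on $X_{j+1}$, which starts at
$a_j$. Since $z\le b_{j+1}$, it is not on $Y_j$, which starts at $a_{j+1}$.
Hence $z$ lies on both $X_i$ and $Y_{j+1}$.
\end{proof}

\begin{claim}\label{cl:order}
Let $\cycl{i,j}$ be proper and let $r\in R_{i,j}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{o:mono}
If $\cycl{i',j'}\subsetneq\cycl{i,j}$ and $r'\in R_{i',j'}$, then $r<r'$.
\item\label{o:ab}
We have $r\le b_m$ for $m\in\cycl{i,j}$, and $a_m\le r$ for
$m\notin\cycl{i,j}$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim~\ref{cl:meet} and transitivity, it is enough to prove~\ref{o:mono}
when $\cycl{i',j'}$ is obtained from $\cycl{i,j}$ by deleting one end $m$. If
$m=j$, then $r$ and $r'$ both lie on $X_i$, with $r\in Y_m$ and
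$r'\in Y_{m-1}$. If $m=i$, then both lie on $Y_j$, with $r\in X_m$ and
$r'\in X_{m+1}$. In either case $r$ and $r'$ are comparable, $r\le b_m$, and
$a_m\le r'$. Since $a_m\not\le b_m$, we get $r<r'$.

For~\ref{o:ab}, apply~\ref{o:mono} to $r$ and $b_m\in R_{m,m}$, or to
$a_m\in R_{m+1,m-1}$ and $r$. When the two cyclic intervals coincide, the
inequality holds by the choice of the paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
For each proper cyclic interval $F=\cycl{i,j}$, choose $r_F\in R_{i,j}$,
taking $b_m$ when $F=\{m\}$ and $a_m$ when $F=[k]\setminus\{m\}$. Put
$r_{[k]}:=x_0$.

If $F\supseteq F'$, then $r_F\le r_{F'}$, by
Claim~\ref{cl:order}\ref{o:mono} or because $r_F=x_0$. Otherwise, take
$m\in F'\setminus F$. By Claim~\ref{cl:order}\ref{o:ab} and the minimality of
$x_0$, we have $a_m\le r_F$ and $r_{F'}\le b_m$. So $r_F\not\le r_{F'}$. Thus
$F\mapsto r_F$ embeds $H_k$ in $P$, and its image contains the given copy of
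$S_k$.

This shows that $\wheel(P)=\se(P)$ when $\se(P)\ge3$. When $\se(P)\le2$, the
poset contains no wheel, and the equality holds by definition.
\end{proof}

Theorem~\ref{thm:wheel} is now proved. The same paths also give the grid.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By Theorem~\ref{thm:se}, we may take $k\ge2n$ above. Let $i$ range over $[n]$
and $j$ over $\{n,\dots,2n-1\}$, so that $\cycl{i,j}$ is always proper.
Shorten $X_i$ to start at its first vertex in $R_{i,2n-1}$, and shorten $Y_j$
to start at its first vertex in $R_{1,j}$.

By Claim~\ref{cl:order}\ref{o:mono}, the shortened $X_i$ passes through the
sets $R_{i,2n-1},\dots,R_{i,n}$ one after another, and the shortened $Y_j$
does the same with $R_{1,j},\dots,R_{n,j}$. For $i<i'$, all vertices of $X_i$
are $\le b_i$, while all vertices of the shortened $X_{i'}$ are $\ge a_i$ by
Claim~\ref{cl:order}\ref{o:ab}. So the shortened paths $X_i$ are pairwise
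disjoint. For $j<j'$, the same argument with $a_{j'}$ and $b_{j'}$ separates
$Y_j$ from $Y_{j'}$.

For each $i$ and $j$, take the union of the shortest subpaths of $X_i$ and of
$Y_j$ that contain $R_{i,j}$. These $n^2$ subgraphs are connected and pairwise
disjoint. Contracting each to a vertex turns them, together with the segments
of the paths between consecutive ones, into a subdivision of the $n\times n$
grid.

If $\tw(G)\ge1$, taking $n=\tw(G)+1$ gives $\dim(P)\le4\tw(G)+4$. If
$\tw(G)=0$, then $P$ has a single element.
\end{proof}

\section{Open problems}\label{sec:open}

The wheels show that Theorem~\ref{thm:wheel} is tight up to a factor of~$2$.
In our proof, that factor enters only through the parity of the depth.

\begin{question}
Is there a constant $c$ such that $\dim(P)\le\wheel(P)+c$ for every
cover-planar poset $P$ with a unique minimal element?
\end{question}

With several minimal elements, a single upward search no longer reaches the
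whole poset. The best bound we know in that setting is the polynomial one
of~\cite{PD1}.

\begin{question}
Is $\dim(P)=O(\se(P))$ for all cover-planar posets $P$?
\end{question}

\end{document}
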